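\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Divergent Teichm\"uller geodesics and unique ergodicity
       from complementary slits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof, in every genus $g\geq2$, of the theorem of
Cheung and Masur that a Teichm\"uller geodesic with uniquely ergodic vertical
foliation can diverge in moduli space. We exhibit two double covers of a torus
with the same branch points. Both diverge, and at least one is uniquely ergodic.
\end{abstract}

\section{Introduction and statement of the theorem}

Let $\M_g$ be the \emph{moduli space} of closed Riemann surfaces of genus
$g\geq2$. A nonzero holomorphic quadratic differential $q$ on such a surface
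$X$ can be written as $dz^2$, $z=x+iy$, near any point where it does not
vanish. These coordinates give $X$ a flat metric with cone points at the zeroes
of $q$. A straight segment that begins and ends at zeroes and meets none in
between is a \emph{saddle connection}. Replacing $(x,y)$ by $(e^tx,e^{-t}y)$
gives a new flat metric of the same area and a new Riemann surface $X_t$. The
path $X_t$ is the \emph{Teichm\"uller geodesic} of $q$. It \emph{diverges} if
for every compact $K\subset\M_g$ we have $X_t\notin K$ for all large $t$.

The lines $x=\text{const}$ form the \emph{vertical foliation} $F_q$. It is
\emph{minimal} if all its leaves are dense, which is the case when no saddle
connection is vertical \cite{St}. It is \emph{uniquely ergodic} if its only
transverse invariant measures are the multiples of $|dx|$. Masur \cite{M}
proved that $X_t$ diverges whenever $F_q$ is minimal and not uniquely ergodic.
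Cheung and Masur \cite{CM} showed that the converse is false. Our purpose is to
give a simpler proof of their result.

\begin{theorem}\label{th:main}
For every $g\geq2$ there is a holomorphic quadratic differential $q$ on a
surface of genus $g$ such that $F_q$ is uniquely ergodic and $X_t$ diverges in
$\M_g$. One can take $q$ to be the square of an Abelian differential and to
have no vertical saddle connections.
\end{theorem}

The example in \cite{CM} has genus two and a single zero, and the authors note
that their method applies in any genus. It comes from an infinite path in a
Rauzy diagram. Unique ergodicity is proved by contraction of the Hilbert
metric, and divergence by estimating products of the Rauzy matrices. Later work
offers another route. Cheung and Eskin \cite{CE} and Trevi\~no \cite{T} showed
that sufficiently slow divergence implies unique ergodicity, and slowly
divergent geodesics are constructed in \cite{Ch}. It is also enough that
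separating systems of saddle connections stay long along a sequence of times
\cite{CE}. In each of these approaches the surface has to degenerate, but in a
way controlled well enough to give unique ergodicity.

We avoid the need for this control by considering two surfaces at once. A
finite set $B$ divides a horizontal circle on a torus into an even number of
arcs. Gluing two copies of the torus along every second arc gives one surface,
and gluing along the remaining arcs gives another. If neither were uniquely
ergodic, an irrational rotation would have $-1$ as an eigenvalue. This argument
puts no Diophantine condition on $B$ beyond the absence of vertical saddle
connections. We are therefore free to choose two points of $B$ that approach
each other along the Teichm\"uller geodesic, and this makes both surfaces
diverge. We do not need to decide which of the two is the example.

The ingredients are classical. The first return maps of the two surfaces are,
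in genus two, the skew product of Veech \cite{V} and its variant on the
complementary interval. Their model by slit tori is due to Masur and Smillie
(see \cite{MT}). Veech already used the two maps as a pair, showing that at
least one is minimal; see the account in \cite{FH}. The analogous statement for
unique ergodicity, Proposition~\ref{prop:pair}, follows at once from the
coboundary criterion of Furstenberg \cite{F} and Veech \cite{V}. We include the
proof but claim no novelty for it. Our slit length is a lacunary series of the
kind used in \cite{V}, and its approximation property is of the type introduced
by Khintchine \cite{Kh}. Short curves are obtained by lifting slits in
\cite{Ch}, and the covering of the time axis by intervals on which one curve is
short is as in \cite{CM}. The contribution of this note is the observation that
pairing the two covers proves Theorem~\ref{th:main} with no estimate at all on
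the ergodic side.

\section{Slit tori and skew products}\label{sec:slit}

Let $\alpha$ be irrational and let $E$ be the quotient of $\R^2$ by the lattice
generated by $(1,0)$ and $(-\alpha,1)$. The $x$-axis projects to a circle
$C\subset E$, which we identify with $\R/\Z$. In $E$ we have
\begin{equation}\label{eq:torus}
(x,m)=(x+m\alpha,0)\qquad(x\in\R,\ m\in\Z).
\end{equation}
Let $B\subset C$ be a set of $2g-2$ points lying in \emph{distinct orbits} of
the rotation $x\mapsto x+\alpha$. They divide $C$ into $2g-2$ arcs. Let $J_+$
be the union of every second arc and $J_-$ the union of the others.

Take two copies of $E$, labeled by $s\in\{1,-1\}$, cut both along $J_+$, and
glue the lower side of each slit to the upper side of the same slit in the
other copy. Call the result $X^+$, and define $X^-$ in the same way using
$J_-$. Each $X^\pm$ is a connected double cover of $E$ branched exactly over
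$B$, so it has genus $g$ by the Riemann--Hurwitz formula. Let $q_\pm$ be the
square of the pullback of $dz$, and write $F_\pm$ for its vertical foliation.
Over each point of $B$ there is a single point, of cone angle $4\pi$, and these
are all the zeroes of $q_\pm$.

By (\ref{eq:torus}), a vertical saddle connection would give $b,b'\in B$ and an
integer $m\geq1$ with $b'=b+m\alpha$ in $\R/\Z$. This is impossible for
$b\neq b'$ by the choice of $B$, and for $b=b'$ because $\alpha$ is irrational.
So there are no vertical saddle connections.

The two copies of the circle $y=-1/2$ form a transversal
$\R/\Z\times\{1,-1\}$ to $F_\pm$. The leaf going up from $(x,-1/2)$, with
$x\notin B$, crosses $C$ at $x$, changes copies exactly when $x\in J_\pm$, and
returns at $(x,1/2)=(x+\alpha,-1/2)$. Put $\varphi=-1$ on $J_+$ and $\varphi=1$
on the rest of $C$. Then, apart from finitely many points, the first return map
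is the bijection
$$T_\pm(x,s)=(x+\alpha,\ \pm\varphi(x)s).$$
Every leaf is infinite in at least one direction, so it meets the transversal
in infinitely many distinct points. Hence a transverse invariant measure is
determined by its restriction to the transversal, and this restriction is a
finite measure that has no atoms and is invariant under $T_\pm$.

\begin{proposition}\label{prop:pair}
At least one of the foliations $F_+$ and $F_-$ is uniquely ergodic.
\end{proposition}

\begin{proof}
Suppose not. Then each $T_\pm$ preserves a probability measure $\mu_\pm$ other
than normalized Lebesgue measure. The projection of $\mu_\pm$ to $\R/\Z$ is
invariant under an irrational rotation, so it is $dx$. Therefore on the circle
labeled $s$ we can write
$$d\mu_\pm=\tfrac12\bigl(1+s\,h_\pm(x)\bigr)\,dx,$$
where $h_\pm:\R/\Z\to[-1,1]$ is measurable and is not almost everywhere zero.
Invariance of $\mu_\pm$ says that almost everywhere
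$$h_+(x+\alpha)=\varphi(x)h_+(x),\qquad h_-(x+\alpha)=-\varphi(x)h_-(x).$$
Since the rotation is ergodic, $|h_+|$ and $|h_-|$ are positive constants.
Thus the product $u=h_+h_-$ is almost everywhere nonzero, and it satisfies
$$u(x+\alpha)=-u(x).$$
But then $u$ is invariant under the ergodic rotation by $2\alpha$, so it is a
constant, and this constant equals its own negative. This is a contradiction.
\end{proof}

\section{Choice of the rotation and the slit}

Let $n_1=2$ and $n_{k+1}=n_k^4$.

\begin{proposition}\label{prop:numbers}
There are an irrational $\alpha$, a real number $\beta\notin\Z+\Z\alpha$, and
for each $k\geq1$ a real number $x_k$ and an integer $y_k$, such that
\begin{equation}\label{eq:approx}
x_k+y_k\alpha\equiv\beta \pmod 1,\qquad
0<x_k<\frac{4}{n_{k+1}^3},\qquad n_k\leq y_k<2n_k.
\end{equation}
\end{proposition}

\begin{proof}
Set
$$\alpha=\sum_{j\geq1}\frac1{n_j},\qquad \delta_k=\sum_{j>k}\frac{n_k}{n_j}.$$
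Since $n_j$ divides $n_k$ for $j\leq k$, we have
$n_k\alpha\equiv\delta_k\pmod1$. Comparison with a geometric series gives
$0<\delta_k<2/n_k^3$. In particular $\alpha$ is irrational. Now set
$$\beta=\sum_{j\geq1}\delta_j,\qquad x_k=\sum_{j>k}\delta_j,\qquad
  y_k=\sum_{j\leq k}n_j.$$
The congruence in (\ref{eq:approx}) follows from $n_j\alpha\equiv\delta_j$, and
the inequalities again by comparison with a geometric series.

Suppose $\beta\equiv a\alpha\pmod 1$ with $a\in\Z$. Then $x_k+(y_k-a)\alpha$ is
an integer. Multiplying by $n_{k+1}$ we find that
$$n_{k+1}x_k+(y_k-a)\delta_{k+1}$$
is an integer. This is impossible, because it is positive for large $k$ and
tends to $0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Take $\alpha$ and $\beta$ from Proposition~\ref{prop:numbers}. The points $0$
and $\beta$ of $C$ lie in distinct orbits of the rotation. As orbits are
countable, we can add $2g-4$ further points to obtain a set $B$ as in
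Section~\ref{sec:slit}. By Proposition~\ref{prop:pair} one of the two surfaces
$(X^\pm,q_\pm)$ has uniquely ergodic vertical foliation. Call it $(X,q)$. It
remains to show that $X_t$ diverges.

As in \cite{CM}, we use the following standard fact. For quadratic
differentials of a fixed area on surfaces in a compact subset of $\M_g$, the
flat lengths of homotopically nontrivial closed curves have a positive lower
bound. (These differentials form a compact set, on which the length of the
shortest such curve is positive and continuous.) So it suffices to find
nontrivial closed curves on $X_t$ whose flat lengths tend to $0$ as
$t\to\infty$.

By (\ref{eq:torus}) and (\ref{eq:approx}), the segment from $(0,0)$ to
$(x_k,y_k)$ projects to a straight path in $E$ from the branch point $0$ to the
branch point $\beta$. Follow this path until it first meets $B$ again. The
resulting segment lifts to two saddle connections on $X$. They have the same
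initial point and the same terminal point, since each point of $B$ has only one
preimage. Let $\gamma_k$ be the closed curve that goes out along one and comes
back along the other. The covering involution exchanges the two saddle
connections and rotates each cone of angle $4\pi$ by $2\pi$. So at both ends
$\gamma_k$ makes an angle of $2\pi$ on either side, and it is a closed
geodesic. The flat metric has all cone angles at least $2\pi$ and so is
nonpositively curved. Hence $\gamma_k$ is homotopically nontrivial.

Given a large $t$, choose $k$ with $n_k^2\leq e^t<n_{k+1}^2$. By
(\ref{eq:approx}) the flat length of $\gamma_k$ on $X_t$ is at most
$$2\bigl(e^tx_k+e^{-t}y_k\bigr)\leq\frac{8}{n_{k+1}}+\frac{4}{n_k}.$$
Since $k\to\infty$ with $t$, this tends to $0$, and the theorem is proved.
\qed

\end{document}
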